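# The Combinatorial Structure of Biproportional Divisor Methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** A biproportional divisor method assigns seats to parties within districts, subject to a prescribed total for every party and every district. Its outcome depends on the threshold $\delta$ at which fractions are rounded up. In one-dimensional apportionment among $n$ states, the outcome changes only $O(n^{4/3})$ times as $\delta$ varies, whatever the size of the house.

We show that in two dimensions the number of changes is governed by the *district magnitude*, and we determine the exact exponent. For $n$ districts with at most $T$ seats each, the worst-case number of changes is $n^{T-1+o(1)}$ for every fixed $T\ge 2$. It is $n^{\Theta(T)}$ for all $T$ up to a constant multiple of $\log n$. In particular, it can be superpolynomial in the size of the house. The exponent $T-1$ also holds for every nondegenerate analytic family of divisor methods, including the power-mean methods with positive exponent.

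## 1 Introduction

Many parliaments must be proportional in two ways at once. Each district is entitled to seats according to its population, and each party according to its votes. Balinski and Demange [1] extended divisor methods to this setting: scale the rows and columns of the vote matrix so that, after rounding, all totals are met. These *biproportional* methods are used in several Swiss cantons.

To adopt such a method, a legislature must choose a rounding rule. The *stationary* rules round up when the fractional part exceeds a threshold $\delta$, and range from the rule of Adams to that of Jefferson/D'Hondt. How many different parliaments can this choice produce from the same votes?

Cembrano, Correa, Schmidt-Kraepelin, Tsigonias-Dimitriadis and Verdugo [4] studied this question in one dimension. They call a value of $\delta$ at which the outcome changes a *breaking point*. They proved that the worst-case number of breaking points for $n$ states has the order of the complexity of a level in an arrangement of $n$ lines. It is therefore $O(n^{4/3})$ by a theorem of Dey [6], and $n^{1+o(1)}$ by a bound recently announced by Gu [9]. They name multidimensional apportionment as a setting to which their structural approach might extend. We take up the two-dimensional question and find a very different answer.

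### 1.1 Our Contribution and Techniques

Let $B(n,T)$ be the largest number of breaking points of an instance with at most $n$ districts, each with at most $T$ seats. Theorem 1 shows that
$$B(n,T)=n^{T-1+o(1)}\qquad\text{for every fixed }T\ge2 .$$
Thus every additional seat per district raises the exponent by exactly one. For $T$ of order $\log n$ we obtain $n^{\Omega(\log n)}$ breaking points in a house of $O(n\log n)$ seats (Corollary 1). Many parties are needed for this: if their number is fixed along with $T$, the count is $O(n)$ (Proposition 1).

The upper bound, in Section 3.2, is a counting argument. The dependence of an apportionment's cost on $\delta$ is described by $T-1$ integers, each of size $O(n)$.

The lower bound, in Section 3.3, shows that this crude count is nearly attained. It has three steps.

1. We build a small network in which a parametric shortest path takes $N$ different values, while the slopes of the weights span a range of only $N^{1+o(1)}$.
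2. We simulate the network by an election, with vertices as parties and arcs as chains of districts.
3. Districts of at most $T$ seats supply only $T-1$ independent slopes. We show that a chain of about $n$ districts can nevertheless realize any of about $n^{T-1}$ equally spaced slopes, by the Chinese remainder theorem.

In Section 3.4 we replace the last step by a theorem on Diophantine approximation on curves. This gives the same exponent for all nondegenerate analytic families of divisor methods (Theorem 2).

### 1.2 Related Work

For apportionment in general we refer to Balinski and Young [2] and Pukelsheim [16]. Gaffke and Pukelsheim [7] and Rote and Zachariasen [17] describe biproportional apportionments as convex minimum-cost flows, and we use this description throughout. Cembrano, Correa and Verdugo [5] treat more than two dimensions.

In one dimension, Marshall, Olkin and Pukelsheim [14] showed that raising $\delta$ moves seats toward larger states. As noted in [4], this alone gives a polynomial bound on the number of breaking points. Corollary 1 rules out any such bound for matrices. For the related problem of levels in pseudoline arrangements, see Holmsen and Lee [11].

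Carstensen [3] proved that parametric shortest paths in an $n$-vertex graph can have $n^{\Omega(\log n)}$ pieces, and Gusfield [10] gave a matching upper bound. Mulmuley and Shah [15] simplified the construction and used weights of $O(\log^3 n)$ bits. Gajjar and Radhakrishnan [8] extended it to planar graphs. Our network follows the recursive template of these papers, in which a later copy of a gadget is entered at a shifted position. Their stated bounds on the weights are too large to give a sharp exponent here, so we give a self-contained construction with smaller slopes.

## 2 Preliminaries

We write $\log$ for the binary logarithm and $\ln$ for the natural one. An *instance* $I=(v,r,c)$ consists of:

- a matrix $v\in\mathbb N_0^{n\times m}$ of votes for $m$ parties in $n$ districts;
- positive integer *district magnitudes* $r_1,\dots,r_n$;
- positive integer *party totals* $c_1,\dots,c_m$.

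The *house size* is $H=\sum_i r_i=\sum_j c_j$. Let $X$ be the set of nonnegative integer matrices $x$ with row sums $r$, column sums $c$, and $x_{ij}=0$ whenever $v_{ij}=0$. We assume that $X\neq\emptyset$.

A *family of divisor methods* on an interval $J$ is given by continuously differentiable *signposts* $s_t:J\to\mathbb R$, $t\in\mathbb N_0$, with $0<s_0<s_1<\cdots$ and $t\le s_t\le t+1$. We set $s_{-1}=0$. The *stationary* family has $J=(0,1)$ and $s_t(\delta)=t+\delta$.

The *outcome* $f(I;\delta)$ is the set of $x\in X$ for which there are positive multipliers $\alpha_i,\beta_j$ with
$$s_{x_{ij}-1}(\delta)\le \alpha_i\beta_jv_{ij}\le s_{x_{ij}}(\delta)\qquad\text{for all }i,j .$$
These inequalities are the optimality conditions of a convex minimum-cost flow problem.

**Lemma 1** ([7, 17]). *The outcome $f(I;\delta)$ is the set of minimizers over $X$ of*
$$C_\delta(x)=\sum_{i,j}\ \sum_{t=0}^{x_{ij}-1}\ln\frac{s_t(\delta)}{v_{ij}} .$$

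**Definition 1.** An interior point $\tau$ of $J$ is a *breaking point* of $I$ if $f(I;\cdot)$ is not constant on any neighborhood of $\tau$.

This is the notion of [4], except that we do not count the endpoints of $J$. An instance with $N$ different outcomes in the interior of $J$ has at least $N-1$ breaking points.

## 3 The Breaking Points of Biproportional Divisor Methods

Recall that $B(n,T)$ is the maximum number of breaking points, for the stationary family, over instances with at most $n$ districts and all magnitudes at most $T$. Our main result is the following.

**Theorem 1.**

*(i) For every fixed $T\ge2$,*
$$n^{T-1}\,2^{-O((\log n)^{2/3})}\ \le\ B(n,T)\ \le\ O(n^{T-1}\log n).$$

*(ii) If $2\le T\le 10^{-6}\log n$ and $\eta=(T/\log n)^{1/3}$, then*
$$n^{(T-1)(1-34\eta)}\ \le\ B(n,T)\ \le\ T(nT+1)^{2(T-1)} .$$
*In particular, $B(n,T)=n^{\Theta(T)}$ in this range.*

Taking $T=\lfloor10^{-6}\log n\rfloor$ gives the following.

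**Corollary 1.** *There are instances with at most $n$ districts, house size $O(n\log n)$, and $n^{\Omega(\log n)}$ breaking points.*

### 3.1 Connection to Lower Envelopes

Fix a family of divisor methods and an instance with magnitudes at most $T$. For $t\in\{1,\dots,T-1\}$ define
$$g_t(\delta)=\ln\frac{s_t(\delta)}{s_0(\delta)},\qquad z_t(x)=\big|\{(i,j):x_{ij}>t\}\big| .$$
We call $z(x)=(z_1(x),\dots,z_{T-1}(x))$ the *profile* of $x$. No cell has more than $T$ seats, so
$$C_\delta(x)=H\ln s_0(\delta)+\sum_{t=1}^{T-1}z_t(x)g_t(\delta)-\sum_{i,j}x_{ij}\ln v_{ij}.$$
The first term does not depend on $x$, and the last does not depend on $\delta$.

For a profile $z$ that occurs in $X$, let $\gamma_z$ be the minimum of $-\sum_{i,j}x_{ij}\ln v_{ij}$ over the matrices in $X$ with that profile. Let $X_z$ be the set of those attaining the minimum, and put
$$F_z(\delta)=\gamma_z+\sum_t z_tg_t(\delta).$$

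**Observation 1.** *The outcome $f(I;\delta)$ is the union of the sets $X_z$ over the profiles $z$ that minimize $F_z(\delta)$. Hence at least two profiles attain the minimum at every breaking point.*

We call a point at which at least two profiles attain the minimum a *tie point*.

### 3.2 Upper Bound on the Number of Breaking Points

**Lemma 2.** *Suppose that, for every real $\gamma$ and nonzero $y\in\mathbb R^{T-1}$, the function $\gamma+\sum_t y_tg_t$ has at most $\zeta$ zeros in $J$. Let $N=(nT+1)^{T-1}$. Then an instance with $n$ districts of magnitude at most $T$ has at most $\zeta N^2$ tie points. For fixed $\zeta$, it has $O(N\log N)$ tie points.*

*Proof.* Every $z_t$ lies in $\{0,\dots,nT\}$, so there are at most $N$ profiles. Any two of the functions $F_z$ agree in at most $\zeta$ points, which gives the first bound.

The tie points cut $J$ into intervals, and on each of them one profile is the unique minimizer. List these profiles from left to right. When two consecutive entries are equal, insert between them a different profile that is optimal at the tie point separating them. The resulting sequence is longer than the number of tie points, and its consecutive entries differ.

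Suppose two profiles $z,z'$ alternate in a subsequence of length $\ell$. Then $F_z-F_{z'}$ alternates weakly in sign at $\ell$ increasing points. It has a zero in each of the $\ell-1$ closed intervals between them, and hence at least $(\ell-1)/2$ distinct zeros. So $\ell\le2\zeta+1$.

We therefore have a Davenport–Schinzel sequence of order $2\zeta$ on at most $N$ symbols. For fixed order, its length is $O(N\log N)$ by a theorem of Szemerédi [18]. ∎

*Proof of the upper bounds in Theorem 1.* For the stationary family,
$$\sum_t y_tg_t'(\delta)=-\frac1\delta\sum_{t=1}^{T-1}\frac{t\,y_t}{t+\delta}.$$
If $y\ne0$, the last sum is a nonzero rational function whose numerator has degree at most $T-2$. By Rolle's theorem, Lemma 2 applies with $\zeta=T-1$. ∎

A better bound holds when there are few parties. Its proof is in Appendix A.1.

**Proposition 1.** *Fix $m$ and $T$. For the stationary family, an instance with $m$ parties and $n$ districts of magnitude at most $T$ has $O(n)$ breaking points.*

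### 3.3 Lower Bound on the Number of Breaking Points

Throughout this section, $k\ge1$ and $q\ge2$ are integers and $S=2^kq$.

**A network with many shortest paths.** The first lemma produces $q^k$ shortest paths from slopes that are spread over $k$ scales. Consecutive scales need only differ by the factor $16S$, which is close to $q$ on a logarithmic scale when $q$ is large.

**Lemma 3.** *Let $a_0,\dots,a_{k-1}$ be positive reals with $a_{j-1}\ge16S\,a_j$ for $1\le j<k$. There is an acyclic directed graph with a source, a sink, at most $S^2$ arcs, and arc weights of the form $\mu+\nu\lambda$, such that:*

*(i) every vertex lies on a source–sink path, and the source has $q$ outgoing arcs;*

*(ii) every slope $\nu$ is a combination of $a_0,\dots,a_{k-1}$ with integer coefficients of absolute value at most $S$;*

*(iii) there are $q^k$ values of $\lambda$ at which the shortest source–sink paths are unique and pairwise different.*

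The shortest path reads off $k$ digits of $\lambda$. A gadget of depth $j$ finds the first $j$ digits. It charges the position at which it was entered in proportion to what remains of $\lambda$ after these digits are subtracted. A step placed just before the gadget therefore responds only to this remainder, and can select the next digit. A second copy of the gadget, placed before the step, corrects the charge on the earlier position. The proof is in Appendix A.2.

**From networks to elections.** The next lemma holds for every family of divisor methods.

**Lemma 4.** *Let $T\ge2$ and let $\delta_0$ be an interior point of $J$. Suppose that $y^0,\dots,y^{k-1}\in\mathbb Z^{T-1}$ satisfy $\|y^j\|_1\le Y$, and that the numbers $a_j=\sum_t y^j_t\,g_t'(\delta_0)$ satisfy the hypothesis of Lemma 3. Then some instance with at most $2kS^3Y$ districts, all of magnitude at most $T$, has at least $q^k-1$ breaking points.*

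*Proof.* Take the graph of Lemma 3. The slope of each arc can be written as $\nu=\sum_t y_tg_t'(\delta_0)$ with $y\in\mathbb Z^{T-1}$ and $\|y\|_1\le kSY$. Replace the arc by a directed path of $1+\|y\|_1$ new arcs, which we call *links*. One link has type $(0,0)$. For each $t$, there are $y_t$ links of type $(0,t)$ if $y_t>0$, and $|y_t|$ links of type $(t,0)$ if $y_t<0$. In total there are at most $S^2(1+kSY)\le2kS^3Y$ links.

*The instance.* Every vertex of the subdivided graph is a party. Every link is a district in which only its tail and its head receive votes. A link of type $(\ell,\ell')$ has magnitude $\ell+\ell'+1\le T$. Its *base allocation* gives $\ell+1$ seats to the tail and $\ell'$ seats to the head.

The total of a party is the sum of its base allocations, decreased by one for the source and increased by one for the sink. All totals are positive by Lemma 3(i).

An allocation in a district is described by an integer $\varphi$ with $-\ell'\le\varphi\le\ell+1$: the tail gets $\ell+1-\varphi$ seats and the head gets $\ell'+\varphi$. The party totals are met exactly when these integers form a flow of value one from the source to the sink. Since the graph is acyclic, the flows with all values in $\{0,1\}$ are exactly the source–sink paths.

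*The costs.* For now, allow the votes to be positive reals. Let $\omega$ be the natural logarithm of the ratio of the tail's votes to the head's votes in a district. Raising $\varphi$ by one changes $C_\delta$ by
$$M(\varphi,\delta)=\ln s_{\ell'+\varphi}(\delta)-\ln s_{\ell-\varphi}(\delta)+\omega .$$
The signposts are continuous and strictly increasing in $t$. So there is a $\kappa>0$ such that $M(\varphi+1,\delta)-M(\varphi,\delta)\ge\kappa$ whenever both terms are defined and $\delta$ is near $\delta_0$. Relative to the base allocation, the cost of a district thus equals $\varphi M(0,\delta)$ if $\varphi\in\{0,1\}$. It is at least $\varphi M(0,\delta)+\kappa$ otherwise.

Let $\varepsilon>0$ be small. We choose

- $\omega=-g_t(\delta_0)$ for links of type $(0,t)$ with $t\ge1$;
- $\omega=g_t(\delta_0)$ for links of type $(t,0)$ with $t\ge1$;
- $\omega=\varepsilon\mu$ for the link of type $(0,0)$ on an arc of weight $\mu+\nu\lambda$.

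Let $\lambda$ be one of the $q^k$ values in Lemma 3(iii), and put $\delta=\delta_0+\varepsilon\lambda$. As $\varepsilon\to0$, every $M(0,\delta)$ is $O(\varepsilon)$. The sum of these quantities over the links of an arc is $\varepsilon(\mu+\nu\lambda)+o(\varepsilon)$.

Consequently, a path costs $\varepsilon$ times its weight at $\lambda$, up to $o(\varepsilon)$. Every other feasible flow costs at least $\kappa-O(\varepsilon)$. For small enough $\varepsilon$, the shortest path is therefore the unique minimizer of $C_\delta$ at each of the $q^k$ points.

This conclusion consists of finitely many strict inequalities. It survives when the vote ratios are replaced by nearby rationals, so the votes can be taken to be integers. By Lemma 1, the instance has at least $q^k$ different outcomes. ∎

Scaling a party's votes does not change the outcomes. We may thus also arrange that the party totals are exactly proportional to the parties' total votes.

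**Producing the slopes.** For the stationary family, the vectors required by Lemma 4 come from the pairwise coprime moduli $tb+1$ familiar from Gödel's $\beta$-function.

**Lemma 5.** *Let $T\ge2$, let $b$ be a positive multiple of every prime up to $T$, and let $\delta_0=1/b$. For the stationary family there is a $\chi>0$ with the following property. For every integer $u$ with $1\le u\le b^{T-1}$, some $y\in\mathbb Z^{T-1}$ satisfies $\|y\|_1\le2T^2b$ and $\sum_t y_tg_t'(\delta_0)=\chi u$.*

*Proof.* Let $D_t=tb+1$ and $D=\prod_{t=1}^{T-1}D_t\ge b^{T-1}$. Then $g_t'(\delta_0)=-b^2t/D_t$.

A prime dividing both $D_t$ and $D_{t'}$, for $t\ne t'$, does not divide $b$ but divides $(t-t')b$. It would then be smaller than $T$ and divide $b$ after all. Hence the $D_t$ are pairwise coprime. Also, $t$ is coprime to $D_t$.

We can therefore choose $y_t\in\{0,\dots,D_t-1\}$ with $y_t\,t\,D/D_t\equiv-u\pmod{D_t}$. By the Chinese remainder theorem,
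$$K=\frac uD+\sum_t\frac{t\,y_t}{D_t}$$
is an integer. Moreover, $0<K\le1+T(T-1)/2\le T^2/2$.

Replace $y_1$ by $y_1-KD_1$. Now $\sum_t t\,y_t/D_t=-u/D$, so the required identity holds with $\chi=b^2/D$. Finally, $\|y\|_1\le\sum_t tb+K(b+1)\le2T^2b$. ∎

*Proof of the lower bounds in Theorem 1.* The lower bound in (i) follows from that in (ii), so we prove the latter. Let $L=\log n$. The hypothesis gives $\eta\le1/100$, $L\ge2\cdot10^6$ and $\eta L\ge L^{2/3}$. Set $k=\lceil T/\eta\rceil$, so that
$$T/\eta\le k\le2T/\eta=2\eta^2L .$$

The product of the primes up to $T$ is at most $4^T\le n^{1-4\eta}$. Let $b$ be the largest multiple of this product that does not exceed $n^{1-4\eta}$. Then $b\ge n^{1-4\eta}/2\ge n^{1-5\eta}$. Set
$$q=\big\lfloor 2^{-k-4}\,b^{(T-1)/k}\big\rfloor,\qquad Q=(T-1)L/k .$$
We have $Q\ge\eta L/4$ and $k+5\le7\eta^2L\le28\eta Q$. It follows that $q\ge2^{(1-33\eta)Q}\ge2$. Furthermore,
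$$16S\le b^{(T-1)/k}\le n^\eta .$$

The integers $u_j=(16S)^{k-1-j}$, for $0\le j<k$, are thus at most $b^{T-1}$. Lemma 5 supplies vectors $y^j$ with $a_j=\chi u_j$ and $Y=2T^2b$. By Lemma 4, there is an instance whose number of districts is at most
$$4kT^2S^3b\le4L^3n^{1-\eta}\le n,$$
where we used $4L^3\le2^{L^{2/3}}\le n^\eta$. Its number of breaking points is at least
$$q^k-1\ge n^{(1-33\eta)(T-1)}-1\ge n^{(1-34\eta)(T-1)} .\qquad∎$$

### 3.4 Beyond Stationary Divisor Methods

The exponent $T-1$ is not special to stationary rounding. Call a family on a compact interval $J$ of positive length *$T$-nondegenerate* if $s_0,\dots,s_{T-1}$ are analytic on a neighborhood of $J$ and $g_1',\dots,g_{T-1}'$ are linearly independent over $\mathbb R$.

**Theorem 2.** *Fix $T\ge2$ and a $T$-nondegenerate family. The maximum number of breaking points over instances with at most $n$ districts of magnitude at most $T$ is $n^{T-1+o(1)}$.*

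The proof is in Appendix A.3. An example is the *power-mean* family
$$s_t(\delta)=\Big(\frac{t^\delta+(t+1)^\delta}{2}\Big)^{1/\delta},\qquad\delta>0,$$
for which [4] obtained $O(n^{4/3})$ breaking points in one dimension.

**Corollary 2.** *For every fixed $T\ge2$, the conclusion of Theorem 2 holds for the power-mean family on any compact interval $J\subset(0,\infty)$ of positive length.*

*Proof.* Here
$$g_t(\delta)=\ln(t+1)+\frac1\delta\ln\Big(1+\Big(\frac t{t+1}\Big)^{\delta}\Big).$$
If $\sum_t y_tg_t$ is constant on $J$, then by analyticity it is constant on $(0,\infty)$. Letting $\delta\to\infty$ identifies the constant as $\sum_t y_t\ln(t+1)$. Hence $\sum_t y_t\ln\big(1+(t/(t+1))^\delta\big)$ vanishes identically.

If $y\ne0$, the term with the largest $t$ such that $y_t\ne0$ dominates as $\delta\to\infty$, a contradiction. So the family is $T$-nondegenerate. ∎

## 4 Discussion

In one dimension, the bound on the number of breaking points does not depend on the number of seats. In two dimensions, the number of seats per district determines the exponent, and it does so in the same way for all nondegenerate families of rounding rules.

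Our results leave two gaps. First, they do not determine the growth for magnitudes far above $\log n$. In that range we have the lower bound $n^{\Omega(\log n)}$ and no quasi-polynomial upper bound. The question resembles that of the number of breakpoints in parametric assignment, studied by Hrubeš and Yehudayoff [12] as the shadow complexity of the Birkhoff polytope.

Second, our lower bounds use many parties and finely tuned votes, and they are statements about the worst case. Proposition 1 shows that the number of parties must grow. The exact dependence on this number remains to be determined.

## A Proofs Deferred from Section 3

### A.1 Proof of Proposition 1

Let $V$ be the set of nonzero $y\in\mathbb Z^{T-1}$ with $\|y\|_1\le2m$, and write $h_y=\sum_t y_tg_t'$. As shown in Section 3.2, each $h_y$ has at most $T-2$ zeros. The zeros of all these functions cut $(0,1)$ into $O(1)$ open intervals. It suffices to bound the number of tie points in one of them.

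Fix a point $\delta^*$ of that interval, and set
$$\kappa=\min_{y\in V}|h_y(\delta^*)|>0,\qquad \Psi(z)=\sum_t z_tg_t'(\delta^*).$$
Let $\tau$ be a tie point in the interval. Let $z^-$ and $z^+$ be the optimal profiles immediately to its left and right. Take $x^-\in X_{z^-}$, which is optimal at $\tau$ by continuity, and let $\alpha,\beta$ be its multipliers at $\tau$.

On $X$, the cost $C_\tau(x)$ differs by a constant from
$$\sum_{i,j}\sum_{t<x_{ij}}\ln\frac{s_t(\tau)}{\alpha_i\beta_jv_{ij}} .$$
The matrix $x^-$ minimizes this expression in each cell separately. Hence $x\in X$ is optimal at $\tau$ exactly when it does the same. The signposts are strictly increasing, so every optimal $x$ differs from $x^-$ by at most one in each cell.

The difference $x-x^-$ therefore decomposes into cell-disjoint simple alternating cycles in the bipartite graph of districts and parties. Each cycle has at most $2m$ cells. Applying it alone to $x^-$ gives another optimum at $\tau$ and changes the profile by some $y\in V\cup\{0\}$. These changes add up to $z(x)-z^-$.

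The change in cost caused by one cycle is a constant plus $\sum_t y_tg_t(\delta)$. It is nonnegative just to the left of $\tau$ and zero at $\tau$. Thus $h_y(\tau)\le0$, and so either $y=0$ or $h_y(\delta^*)\le-\kappa$.

It follows that every optimal profile $z\ne z^-$ at $\tau$ satisfies $\Psi(z)\le\Psi(z^-)-\kappa$. By the symmetric argument, every optimal profile $z\ne z^+$ satisfies $\Psi(z)\ge\Psi(z^+)+\kappa$. There are at least two optimal profiles at $\tau$, so $z^+\ne z^-$, and hence $\Psi(z^+)\le\Psi(z^-)-\kappa$.

The values of $\Psi$ lie in an interval of length $O(n)$, so there are $O(n)$ tie points. ∎

### A.2 Proof of Lemma 3

Set $a_k=a_{k-1}/(16S)$, and let $w_j=(4q)^{k-j}$ for $0\le j\le k$. For a digit vector $d\in\{0,\dots,q-1\}^k$, define
$$\lambda(d)=\sum_{i=1}^k d_iw_i,\qquad \rho_j=\sum_{i>j}d_iw_i .$$
Then $\rho_0=\lambda(d)$ and $\rho_{j-1}=d_jw_j+\rho_j$. Summing a geometric series gives $0\le\rho_j\le w_j/4$.

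**The gadgets.** A *walk of depth $j$* is a vector $\mathbf e\in\{0,\dots,q-1\}^{2^j-1}$ of steps. We write $|\mathbf e|$ for the sum of its entries. For a real $\theta$ and a starting position $p\in\mathbb N_0$, we define the cost $R_j(\theta;p,\mathbf e)$ recursively.

The only walk of depth zero is empty, and its cost is
$$R_0(\theta;p)=\theta p\lambda .$$
For $j\ge1$, write $\mathbf e=(\mathbf e',e,\mathbf e'')$ with $\mathbf e',\mathbf e''$ of depth $j-1$, and set
$$
\begin{aligned}
R_j(\theta;p,\mathbf e)={}&R_{j-1}(\theta+a_{j-1};\,p,\mathbf e')
+w_j\Big(\tfrac12a_{j-1}e^2-\theta\,(p+|\mathbf e'|)\,e\Big)\\
&+R_{j-1}(-a_{j-1};\,p+|\mathbf e'|+e,\mathbf e'').
\end{aligned}
$$
The *intended walks* for $d$ are the empty walk $\mathbf e^0$ and $\mathbf e^j=(\mathbf e^{j-1},d_j,\mathbf e^{j-1})$ for $j\ge1$.

**Claim 1.** *Let $\lambda=\lambda(d)$, $0\le j\le k$ and $|\theta|\le2a_j$. There is a number $K_j(\theta)$ such that, for every walk $\mathbf e$ of depth $j$ and every integer $p$ with $0\le p\le S-(2^j-1)(q-1)$,*
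$$R_j(\theta;p,\mathbf e)\ \ge\ \theta p\rho_j+K_j(\theta)+a_jw_j\|\mathbf e-\mathbf e^j\|_1 ,$$
*with equality if $\mathbf e=\mathbf e^j$.*

*Proof.* For $j=0$, take $K_0=0$. Let $j\ge1$. Abbreviate $A=a_{j-1}$, $w=w_j$ and $\sigma=|\mathbf e^{j-1}|$, and put
$$u'=\|\mathbf e'-\mathbf e^{j-1}\|_1,\quad u''=\|\mathbf e''-\mathbf e^{j-1}\|_1,\quad \Delta=|\mathbf e'|-\sigma,\quad \xi=e-d_j .$$
Note that $|\Delta|\le u'$.

Both $\theta+A$ and $-A$ have absolute value at most $2A$. Both starting positions in the recursion are at most $S-(2^{j-1}-1)(q-1)$. The induction hypothesis therefore gives
$$
\begin{aligned}
R_j(\theta;p,\mathbf e)\ge{}&(\theta+A)p\rho_{j-1}+w\Big(\tfrac12Ae^2-\theta(p+\sigma+\Delta)e\Big)-A(p+\sigma+\Delta+e)\rho_{j-1}\\
&+K_{j-1}(\theta+A)+K_{j-1}(-A)+Aw_{j-1}(u'+u''),
\end{aligned}
$$
with equality if $u'=u''=0$. Define
$$K_j(\theta)=K_{j-1}(\theta+A)+K_{j-1}(-A)+A\Big(\tfrac12wd_j^2-(d_j+\sigma)\rho_{j-1}\Big)-\theta w\sigma d_j .$$
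Substituting $e=d_j+\xi$ and $\rho_{j-1}=d_jw+\rho_j$, the right-hand side of the preceding inequality becomes $\theta p\rho_j+K_j(\theta)+E_1+E_2$, where
$$
\begin{aligned}
E_1&=A\Big(\tfrac12w\xi^2-\xi\rho_j\Big)-\theta w(p+\sigma)\xi,\\
E_2&=Aw_{j-1}(u'+u'')-\Delta\,(\theta we+A\rho_{j-1}).
\end{aligned}
$$
Both terms vanish for $\mathbf e=\mathbf e^j$, which proves the case of equality.

Since $\xi$ is an integer, $\rho_j\le w/4$, $p+\sigma\le S$ and $A\ge16Sa_j$, we have
$$E_1\ge w|\xi|\,(A/4-2Sa_j)\ge a_jw|\xi| .$$
Since $w_{j-1}=4qw$, we also have
$$|\theta we+A\rho_{j-1}|\le2a_jwq+Aw_{j-1}/4\le Aw_{j-1}/2 .$$
Hence $E_2\ge\tfrac12Aw_{j-1}(u'+u'')\ge a_jw(u'+u'')$. Finally, $u'+|\xi|+u''=\|\mathbf e-\mathbf e^j\|_1$, and the claim follows. ∎

**The graph.** Take vertices $(\ell,p)$ for $0\le\ell\le2^k-1$ and $0\le p\le\ell(q-1)$, together with a sink. The source is $(0,0)$. For $\ell<2^k-1$, there is an arc from $(\ell,p)$ to $(\ell+1,p+e)$ for each $e\in\{0,\dots,q-1\}$. Every vertex of the last layer has an arc to the sink.

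Each of the $2^k$ layers has at most $S$ vertices, so there are at most $2^kSq=S^2$ arcs. Property (i) is clear, and source–sink paths correspond to walks of depth $k$.

Unfold the recursion for $R_k(0;0,\mathbf e)$. Each step contributes a term that does not involve $\lambda$ and depends only on the arc traversed. In addition, each layer $\ell$ contributes a term $\theta_\ell\,p\,\lambda$, where $(\ell,p)$ is the vertex visited. Here $\theta_\ell$ is a fixed combination of $a_0,\dots,a_{k-1}$ with coefficients in $\{-1,0,1\}$. Charge this term to the arc leaving $(\ell,p)$.

The weight of a path is then $R_k(0;0,\mathbf e)$, and property (ii) holds because $p\le S$. By Claim 1, the walk $\mathbf e^k$ gives the unique shortest path at $\lambda(d)$. This walk determines $d$, which proves (iii). ∎

### A.3 Proof of Theorem 2

Write $r=T-1$.

**Upper bound.** For a unit vector $y\in\mathbb R^r$, the function $h_y=\sum_t y_tg_t'$ is analytic and not identically zero. So at each $\delta\in J$, its derivative of some order $i\ge0$ is nonzero. This persists on the product of a neighborhood of $y$ and an interval around $\delta$. On that interval, Rolle's theorem bounds the number of zeros of each nearby function by $i$.

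By compactness of the product of the unit sphere and $J$, the number of zeros of $h_y$ in $J$ is bounded independently of $y$. One more application of Rolle's theorem verifies the hypothesis of Lemma 2. This gives $O(n^r\log n)$ breaking points.

**Lower bound.** Pass to an open subinterval on which $g_1'\ne0$, and let $\psi_t=g_t'/g_1'$. The functions $1=\psi_1,\psi_2,\dots,\psi_r$ are analytic and linearly independent.

We use the theorem of Kleinbock and Margulis [13] that almost no point of such a curve is very well approximable. It gives a point $\delta_0$ such that, writing $\psi=(\psi_1(\delta_0),\dots,\psi_r(\delta_0))$, for each $\varepsilon>0$ there is a $\kappa>0$ with
$$|\langle y,\psi\rangle|\ge\kappa\,\|y\|_\infty^{-(r-1)-\varepsilon}\qquad\text{for all nonzero }y\in\mathbb Z^r. \tag{1}$$
For $r=1$ this is trivial. Fix $\varepsilon>0$ and $k\ge1$. Implicit constants below may depend on them and on the family.

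**Claim 2.** *For $U\ge1$ and every real $u\in[U^{1-r},U]$, some $y\in\mathbb Z^r$ satisfies $\|y\|_1=O(U^{1+\varepsilon})$ and $u\le\langle y,\psi\rangle\le2u$.*

*Proof.* If $u\ge1$, take $y=(\lceil u\rceil,0,\dots,0)$. Otherwise $r\ge2$. Let $h=\lceil u^{-1/(r-1)}\rceil\le2U$.

By Dirichlet's theorem, some nonzero $y'\in\mathbb Z^r$ has $\|y'\|_\infty=O(h)$ and $|\langle y',\psi\rangle|\le h^{-(r-1)}\le u$. Change its sign if necessary so that $u'=\langle y',\psi\rangle$ is positive. By (1), $u'=\Omega(h^{-(r-1)-\varepsilon})$, while $u=O(h^{-(r-1)})$. Thus $\lceil u/u'\rceil=O(h^\varepsilon)$, and $y=\lceil u/u'\rceil\,y'$ has the required properties. ∎

Let $U$ be large and set $q=\lfloor2^{-k-5}U^{r/k}\rfloor$, so that $32S\le U^{r/k}$. Apply Claim 2 to $u=U^{1-jr/k}$ for $0\le j<k$. Multiply the resulting vectors by the sign of $g_1'(\delta_0)$, and call them $y^j$. The numbers $a_j=\sum_t y_t^jg_t'(\delta_0)$ are positive and satisfy
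$$a_{j-1}/a_j\ge U^{r/k}/2\ge16S .$$

Lemma 4 now gives an instance with $O(U^{1+\varepsilon+3r/k})$ districts and at least $q^k-1=\Omega(U^r)$ breaking points. For all large $n$, we thus obtain $\Omega\big(n^{r/(1+\varepsilon+3r/k)}\big)$ breaking points with at most $n$ districts. Since $\varepsilon$ can be arbitrarily small and $k$ arbitrarily large, the theorem follows. ∎
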